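\documentclass[11pt,reqno,a4paper]{article}
\usepackage[left=2.8cm,right=2.8cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assD}{Assumption (D)}
\newtheorem*{assE}{Assumption (E)}
\newtheorem*{assB}{Assumption (B)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\z}{\mathbf z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Quasilinear rough partial differential equations\\ with nonlinear transport noise}
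\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\dd u-\dv(a(t,x,u)\nabla u)\dd t+\dv(F_k(x,u))\dd\z^k=0$ on $\T^d$, where $\z$ is a geometric rough path of any H\"older exponent $\alpha>0$. When $a$ is regular in $x$, we prove existence, uniqueness, $L^1$-contraction and continuity in $\z$ for kinetic solutions. The diffusion may be anisotropic, may degenerate, and may be singular at finitely many values of $u$ preserved by the noise. This covers sign-changing solutions of porous medium and fast diffusion equations for all exponents, and the two-phase Stefan problem. For uniformly elliptic matrices that are only measurable in $(t,x)$ we find a threshold. The problem is well posed if $\alpha>1/2$, whereas uniqueness can fail for almost every fractional Brownian path of index $H\le1/2$. For $H<1/2$ the counterexample has deterministic, time-independent coefficients which are smooth except at one point.
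\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{problem}
\left\{\begin{aligned}
&\dd u-\dv\big(a(t,x,u)\nabla u\big)\dd t+\dv\big(F_k(x,u)\big)\dd\z^k=0\quad\text{on }[0,T]\times\T^d,\\
&u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
with summation over $k$. Here $\z$ is a finite-dimensional geometric $\alpha$-H\"older rough path, $\alpha\in(0,1)$, the fluxes $F_k\colon\T^d\times\R\to\R^d$ are smooth, and $a=\sigma\sigma^{\top}$ for a Borel matrix field $\sigma(t,x,\xi)$. A deterministic flux is included by letting one component of $\z$ be time.

If $F_k=b_k(x)u$ with $\dv b_k=0$, the noise is a linear transport. For such noise Hocquet \cite{Hoc} proved existence and uniqueness, assuming that $\alpha>1/3$ and that $a$ is uniformly elliptic and only measurable in $(t,x)$. In the models that motivate the subject, such as mean field systems with common noise and fluctuating hydrodynamics \cite{LPS13,FG19}, the velocity depends on $u$ and the diffusion often degenerates. This raises two questions. Does the theory of degenerate parabolic-hyperbolic equations extend to nonlinear, inhomogeneous rough transport? Does the theory with measurable coefficients extend to it?

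We answer the first question positively, for every $\alpha$, under the following hypothesis.

\begin{assD}
There are a finite, possibly empty, set $S\subset\R$ and $\gamma\in[0,1/2)$ such that $\dv_xF_k(\cdot,\xi)=0$ for $\xi\in S$, the map $\sigma(t,\cdot)$ is $C^2$ on $\{\xi\notin S\}$, and
\[
|\nabla_x^i\partial_\xi^j\sigma(t,x,\xi)|\le C|\pi(\xi)|^{-\gamma-j},\qquad i+j\le2,\quad j\le1,
\]
for $\xi\notin S$ in bounded sets, where $\pi(\xi):=\prod_{\xi_0\in S}(\xi-\xi_0)$.
\end{assD}

No lower bound on $a$ is required. If $\sigma$ is smooth, one takes $S=\emptyset$, $\pi=1$, and the fluxes are arbitrary. The second question concerns the following class.

\begin{assE}
There are $\lambda>0$ and $\beta\in(1/2,1]$ such that $\lambda I\le a\le\lambda^{-1}I$, and $a$ is locally $\beta$-H\"older in $\xi$, uniformly in $(t,x)$.
\end{assE}

Here the answer is positive for $\alpha>1/2$ and negative for $\alpha<1/2$. It is negative for typical Brownian paths as well.

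\paragraph*{Comparison with existing approaches}
The variational theory to which \cite{Hoc} belongs is surveyed in \cite{HHN}. For $a=0$, problem \eqref{problem} was solved by Lions, Perthame and Souganidis \cite{LPS13,LPS14}, Gess and Souganidis \cite{GS15}, and Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT}.

For $a\neq0$ and nonlinear fluxes, we know of two pathwise theories. Gess and Souganidis \cite{GS17} treat anisotropic degenerate diffusions when neither $a$ nor $F$ depends on $x$. They use $BV$ bounds, which rely on translation invariance. Fehrman and Gess \cite{FG19}, whose work is the closest to ours, treat inhomogeneous fluxes with $\dv_xF_k(\cdot,0)=0$ and the diffusion $\Delta(|u|^{m-1}u)$; see \cite{Cli} and \cite[Appendix C]{FG23} for extensions. Their uniqueness theorem requires non-negative data unless $m=1$ or $m>2$, because it uses a singular moment of the defect measure which is in general infinite for signed data. They also observe that weak compactness is unavailable in their solution class. We need neither $BV$ bounds nor that moment, and we put the parabolic condition in a weakly closed form.

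We borrow transported test functions from \cite{LPS13}, and the device of restarting them on short intervals from \cite{GS15,FG19}. The use of the parabolic defect measure is due to Chen and Perthame \cite{CP}. Generalized kinetic solutions come from \cite{Per,DV}, and the density argument for commutators from \cite{DL}. The counterexamples use perturbed test functions \cite{Eva}, propagated by the Hamilton--Jacobi flow as in \cite{LS}. One of them is built by an iteration modelled on convex integration \cite{DS}.

\paragraph*{Stochastic bibliography}
For Brownian noise and adapted solutions, It\^o calculus gives other methods. See \cite{DHV,HZ} for quasilinear equations with stochastic forcing, \cite{DG,FG24} for nonlinear conservative noise, and \cite{ASV} for regularity under linear transport noise. These methods allow less regular noise coefficients, but do not give continuity with respect to the driving path.

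\paragraph*{Organization of the paper}
The results are stated in Section \ref{ss:results}. Section \ref{s:prelim} contains the compactness theory, from which existence is deduced in Section \ref{s:exist}. The degenerate case is treated in Section \ref{s:deg} and the uniformly parabolic case in Section \ref{s:ell}. The counterexamples occupy Section \ref{s:non}. Appendix \ref{app} proves an $L^\infty$ bound.

\subsection{Notation}
Points of $\X:=\T^d\times\R$ are written $X=(x,\xi)$ and $Y=(y,\eta)$, and $\langle\cdot,\cdot\rangle$ is the pairing of distributions with test functions. The operators $\nabla_x$ and $\dv_x$ act at fixed $\xi$. We set $\chi(u):=\mathbf 1_{\xi<u(x)}$ and $z_{st}:=z_t-z_s$. If $q$ is a measure on $[0,T]\times\X$ and $I$ is an interval, $q(I)$ stands for $q(I\times\X)$.

We write $\rho_\ep\geq0$ for a standard mollifier supported in the ball of radius $\ep$. Given $M>0$, $\vartheta(\xi)\geq0$ denotes a smooth function equal to $1$ on $[-M-1,M+1]$ and supported in $(-M-2,M+2)$. A geometric rough path is a limit of lifts of smooth paths in the $\alpha$-H\"older rough path metric.

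\subsection{Rough characteristics}
For a smooth solution driven by a smooth path, $f=\chi(u)$ satisfies
\begin{equation}\label{kinetic}
\partial_tf+\dot z^kV_k\cdot\nabla_Xf=\dv_x(a\nabla_xf)+\partial_\xi q,\qquad q=(a\nabla u\cdot\nabla u)\,\delta_{\xi=u},
\end{equation}
where the vector fields $V_k:=(\partial_\xi F_k,-\dv_xF_k)$ are divergence-free on $\X$. Let $\Phi_{s,t}$ be the local flow of $\dd X=V_k(X)\dd\z^k$, and let $\Psi_{s,t}=(\Psi^x_{s,t},\Psi^\xi_{s,t})$ be its inverse.

We use the following standard facts \cite[Chapters 10--11]{FV}. On each set $\{|\xi|\le N\}$ these maps are defined for $t-s\le\tau_0$, are smooth, preserve volume, and satisfy
\begin{equation}\label{flow}
\|\Phi_{s,t}-\id\|_{C^4}+\|\Psi_{s,t}-\id\|_{C^4}\le C(t-s)^\alpha .
\end{equation}
The constants $\tau_0,C$ are uniform over bounded sets of rough paths, and $N=\infty$ is allowed if $V_k\in C_b^\infty$. The maps depend continuously on $(s,t,\z)$ in $C^4_{\rm loc}$. If $\alpha>1/2$, then $\Psi_{s,t}=\id-V_kz^k_{st}+O((t-s)^{2\alpha})$.

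\subsection{Notion of solution and main results}\label{ss:results}

\begin{definition}\label{def}
Let $u_0\in L^\infty(\T^d)$. Consider a measurable family $f_t\colon\X\to[0,1]$, $t\in[0,T]$, with $f_0=\chi(u_0)$ and $\nu_t:=-\partial_\xi f_t\ge0$. Suppose that, for some $M$, $f_t=\mathbf 1_{\xi<0}$ when $|\xi|>M$. Let $q\ge0$ be a finite measure on $[0,T)\times\T^d\times[-M,M]$, and put $\nu:=\nu_t\,\dd t$. We call $(f,q)$ a \emph{generalized solution} if:
\begin{enumerate}[label=(\roman*)]
\item $\sigma^\top\nabla_xf=P\nu$ for a vector field $P$ with $|P|^2\nu\le q$;
\item for $\phi\in C_c^\infty(\X)$ and $\phi_r:=\phi\circ\Psi_{s,r}$,
\begin{equation}\label{sol}
\langle f_t,\phi_t\rangle-\langle f_s,\phi\rangle=-\int_s^t\langle a\nabla_xf_r,\nabla_x\phi_r\rangle\dd r-\int_{[s,t)\times\X}\partial_\xi\phi_r\,\dd q,
\end{equation}
whenever the characteristics issued from the support of $\phi$ at time $s$ exist up to time $t$.
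\end{enumerate}
Write $\nu_t=\nu_{t,x}(\dd\xi)\dd x$ and $u_t(x):=\int\xi\,\nu_{t,x}(\dd\xi)$. If $f_t=\chi(u_t)$ for almost every $t$, then $u$ is a \emph{kinetic solution}.

Under (D), the products $\sigma^\top\nabla_xf$ and $a\nabla_xf$ are defined by integrating by parts in $x$. Under (E), we always require that $f_t=\chi(u_t)$ for almost every $t$ and that $u\in L^2(0,T;H^1)$. The products are then defined through $\nabla_xf=\nabla u\,\nu$.
\end{definition}

Kinetic solutions are thus bounded. For $a=m|\xi|^{m-1}I$, condition (i) says that $|u|^{(m-1)/2}u\in L^2(H^1)$ and that $q$ dominates the parabolic defect measure, as in \cite{FG19}.

Uniqueness needs no growth condition. For existence we need one that prevents blow-up.

\begin{assB}
For some $M_0>0$, one of the following holds.
\begin{enumerate}[label=(B\arabic*)]
\item $\dv_xF_k=0$ for $|\xi|\ge M_0$.
\item $V_k\in C_b^\infty$, and $a$ and $\nabla_Xa$ are bounded for $|\xi|\ge M_0$.
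\item $V_k\in C_b^\infty$, and $C^{-1}|\xi|^{m-1}I\le a\le C|\xi|^{m-1}I$ for $|\xi|\ge M_0$, with some $m>0$.
\end{enumerate}
\end{assB}

\begin{theorem}[Degenerate diffusion]\label{thm:D}
Assume (D), and let $\alpha\in(0,1)$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item Kinetic solutions belong to $C([0,T];L^1)$, and any two of them satisfy
\begin{equation}\label{contraction}
\|(u^1_t-u^2_t)_+\|_{L^1}\le\|(u^1_0-u^2_0)_+\|_{L^1},\qquad t\in[0,T].
\end{equation}
\item If (B) holds, there is a unique kinetic solution for every $u_0\in L^\infty$. The map $(u_0,\z)\mapsto u\in C([0,T];L^1)$ extends to $u_0\in L^1$, and is jointly continuous for the $L^1$ and rough path topologies.
\end{enumerate}
\end{theorem}

In particular Wong--Zakai approximations converge, and the solutions form a flow of $L^1$-contractions. The next corollary removes the sign restriction of \cite{FG19}.

\begin{corollary}
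Let $V_k\in C_b^\infty$ and $\dv_xF_k(\cdot,0)=0$. For every $m>0$, conclusions (a) and (b) hold for
\[
\dd u-\Delta(|u|^{m-1}u)\dd t+\dv(F_k(x,u))\dd\z^k=0
\]
with data of arbitrary sign. If also $\dv_xF_k(\cdot,1)=0$, they hold for the two-phase Stefan problem, in which $a=\mathbf 1_{\xi\notin[0,1]}I$.
\end{corollary}

Indeed (B3) holds, and so does (D), with $S=\{0\}$, $\gamma=(1-m)_+/2$ in the first case and $S=\{0,1\}$, $\gamma=0$ in the second.

\begin{theorem}[Uniformly parabolic diffusion]\label{thm:E}
Assume (E). If (B) holds, kinetic solutions exist for every $\alpha\in(0,1)$ and $u_0\in L^\infty$. Conclusions (a) and (b) of Theorem \ref{thm:D} are valid in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $a$ is locally $\beta$-H\"older in $(x,\xi)$, uniformly in $t$, and $\alpha$ is arbitrary;
\item $a$ is only measurable in $(t,x)$, and $\alpha>1/2$.
\end{enumerate}
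\end{theorem}

The exponent in (ii) cannot be lowered.

\begin{theorem}[Non-uniqueness]\label{thm:N}
Let $d=1$. There are a flux $F\in C_c^\infty(\X)$ and a datum $u_0\in C^\infty(\T)$ such that, in each case below, \eqref{problem} has two kinetic solutions which differ on every interval $[0,t]$, $t>0$. Both are limits of classical solutions of smooth approximations of the equation.
\begin{enumerate}[label=(\roman*)]
\item The coefficient $a=a(x)\in[1,3]$ is smooth for $x\ne0$, with
\[
a(x)=2+\cos\big(e^{1/|x|}\big)\quad\text{near }x=0,
\]
and $z$ is almost any path of a real fractional Brownian motion of index $H<1/2$.
\item The driver $z$ is almost any path of a real Brownian motion, and $a=a(t,x)\in[1,3]$ is a suitable measurable function depending on that path.
\end{enumerate}
\end{theorem}

Hence a typical real fractional Brownian path gives uniqueness for all coefficients in the class (E) if and only if $H>1/2$. The equation in (i) is well posed without noise, so it is the noise that destroys uniqueness.

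\begin{remark}
The construction in (ii) looks into the future of the path, so it says nothing about the It\^o theory. We do not know the optimal H\"older exponent in Theorem \ref{thm:E}(i), nor whether the condition on $F_k$ in (D) can be dropped. For unbounded data, solutions are characterized only as limits of bounded ones.
\end{remark}

\subsection{Sketch of the proofs}
Uniqueness is proved by doubling the variables, with a kernel $K(X,Y)$ of width $\ep$ in $x-y$. This produces an error of size $\ep^{-2}|\sigma(X)-\sigma(Y)|^2$. In the deterministic theory one first lets $\xi-\eta\to0$. That is impossible here, because the flow tilts the sets $\{\xi=\text{const}\}$. At distance $h$ from an invariant level, however, the tilt is $O(h)$. We can therefore give $K$ the width $\ep h$ in $\xi-\eta$, and on that scale $\sigma$ behaves like a Lipschitz function. The price is a bound on the density of $q$ near $S$. Unlike a singular moment, this bound holds for signed solutions.

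The counterexamples rest on homogenization. Two solutions with different values at a point are transported there at different speeds. If $z$ is rough enough, their relative displacement exceeds the diffusion length at small scales. A finely layered medium can then be at rest for one solution and rapidly moving for the other. The first sees the harmonic mean of $a$, and the second sees its arithmetic mean. The effective diffusivity is thus discontinuous in $u$, and comparison fails.

\section{Preliminaries}\label{s:prelim}

\begin{lemma}\label{lem:mass}
For a generalized solution, $q([0,T))\le C$. Besides $T$ and $F$, the constant depends only on $M$, on a bound for $\z$, and on either the $L^1_{\rm loc}$ norms of $a,\nabla_xa$ (case (D)) or $\lambda$ (case (E)). Under (D), moreover,
\begin{equation}\label{density}
\sup_{0<\delta<1}\int\frac{\delta}{\delta^2+\pi(\xi)^2}\,\dd q<\infty .
\end{equation}
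\end{lemma}

\begin{proof}
It suffices to work on intervals $[s,t)$ on which the right side of \eqref{flow} is small. Take $\phi=\xi\vartheta(\xi)$ in \eqref{sol}. Then $\partial_\xi\phi_r\ge1/2$ on the support of $q$. The other terms are bounded by $C$ in case (D), and by $C+Cq([s,t))^{1/2}$ in case (E). This proves the first claim.

Let $\xi_0\in S$. The level $\{\xi=\xi_0\}$ is invariant, so $\Psi^\xi_{s,r}-\xi_0=(\xi-\xi_0)\mu_r(X)$ with $\mu_r$ close to $1$ in $C^2$. Take $\phi=\vartheta(\xi)\arctan((\xi-\xi_0)/\delta)$. Since $y\arctan'y$ and $y^2\arctan''y$ are bounded, $\phi_r$ and its first two $x$-derivatives are bounded uniformly in $\delta$. On the support of $q$ we have $\partial_\xi\phi_r\ge c\,\delta/(\delta^2+(\xi-\xi_0)^2)$. Summing over $\xi_0$ gives \eqref{density}.
\end{proof}

\begin{proposition}[Compactness]\label{pro:compact}
Let $\z^n\to\z$, and let $u_0^n\to u_0$ in $L^1$. Let $(f^n,q^n)$ be generalized solutions for $(a_n,\z^n,u^n_0)$ with a common $M$.
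\begin{itemize}
\item In case (D), we allow Definition \ref{def}(i) to hold with a matrix $\sigma_n$ that need not be a square root of $a_n$. We assume that $\sigma_n\to\sigma$ and $a_n\to a$ in $L^1_{\rm loc}([0,T]\times\X)$, together with their $x$-gradients.
\item In case (E), we assume that the $a_n$ satisfy (E) uniformly and converge to $a$ in $L^1_{\rm loc}$.
\end{itemize}
Then there is a generalized solution $(f,q)$ for $(a,\z,u_0)$ such that, along a subsequence, $f^n_t\rightharpoonup f_t$ for all but countably many $t$. If $f_t=\chi(u_t)$ for every $t$, then $u\in C([0,T];L^1)$ and $\sup_t\|f^n_t-f_t\|_{L^1}\to0$ along this subsequence.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mass} we may assume that $q^n$ converges weakly to a measure $\bar q$ on $[0,T]\times\X$. Call $t$ regular if $\bar q(\{t\})=0$. By \eqref{flow} and \eqref{sol},
\begin{equation}\label{equi}
|\langle f^n_t-f^n_s,\phi\rangle|\le C_\phi\, q^n([s,t))+o(1)\quad\text{as }t-s\to0,\text{ uniformly in }n.
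\end{equation}
Extract a subsequence for which $f^n_t$ converges weakly on a countable dense set containing the irregular times. By \eqref{equi}, it then converges for every $t$, to some $g_t$.

Set $f_0=\chi(u_0)$. For $t>0$, let $f_t$ be the limit of $g_r$ as $r\uparrow t$ through regular times. Then $f_t=g_t$ at regular times. Let $q$ be the restriction of $\bar q$ to $[0,T)\times\X$.

In case (D), Definition \ref{def}(i) is equivalent to the distributional inequalities
\begin{equation}\label{linear}
q-2v\cdot\sigma^\top\nabla_xf+|v|^2\nu\ge0\quad\text{for all constant vectors }v.
\end{equation}
Indeed, \eqref{linear} shows that $\sigma^\top\nabla_xf$ is a measure. Letting $|v|\to\infty$ on $\nu$-null sets shows that it has the form $P\nu$. Optimizing over rational $v$ then gives $q\ge|P|^2\nu$. The converse is clear. Since \eqref{linear} is linear in $(f,q)$, it passes to the limit.

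In case (E), $u^n$ is bounded in $L^2(H^1)$. For almost every $t$, a subsequence of $u^n_t$ is therefore bounded in $H^1$. This forces $f_t=\chi(u_t)$ and $u^n_t\to u_t$ in $L^1$. Hence $\nabla u^n\rightharpoonup\nabla u$ in $L^2$, and $a_n(\cdot,u^n)\to a(\cdot,u)$ boundedly in measure. Condition (i) follows by lower semicontinuity.

In both cases \eqref{sol} passes to the limit when $t$ is regular and $s$ is regular or zero. Approximation from the left gives it for all $s\le t$.

Suppose finally that $f_t=\chi(u_t)$ for all $t$, and let $\bar q_t$ be the restriction of $\bar q$ to $\{t\}\times\X$. The distribution $f_t+\partial_\xi\bar q_t$ equals the right limit $f_{t+}$ if $t<T$, and $g_T$ if $t=T$. So it takes values in $[0,1]$. Thus $\partial_\xi\bar q_t$ is a bounded function, non-positive for $\xi<u_t(x)$ and non-negative for $\xi>u_t(x)$. As $\bar q_t\ge0$ has compact support, it vanishes.

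Now \eqref{equi} shows that $f_{t_n}$ and $f^n_{t_n}$ converge weakly to $f_t$ whenever $t_n\to t$. Weak convergence of $[0,1]$-valued functions to an indicator function is strong, which ends the proof.
\end{proof}

\section{Existence of generalized solutions}\label{s:exist}

\begin{proposition}\label{pro:exist}
Assume (B), and either (D) or (E). For every $u_0\in L^\infty$ there is a generalized solution. Its bound $M$ can be chosen uniformly for $u_0$ and $\z$ in bounded sets.
\end{proposition}

\begin{proof}
Extend $\sigma$ periodically in time, and mollify in $(t,x,\xi)$:
\[
\sigma_n:=\sigma*\rho_{1/n},\qquad a_n:=a*\rho_{1/n}+n^{-1}e^{-\xi^2}I .
\]
By Jensen's inequality, $a_n\ge\sigma_n\sigma_n^\top$. Assumption (B) holds uniformly in $n$ after enlarging its constants, and so does (E) if it holds for $a$. Take smooth paths $z^n\to\z$, and smooth, uniformly bounded data $u^n_0\to u_0$.

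The regularized problem has a classical solution $u^n$, which exists as long as it remains bounded \cite[Chapter V]{LSU}. By Lemma \ref{lem:sup}, it is global and uniformly bounded. By \eqref{kinetic}, $\chi(u^n)$ satisfies Definition \ref{def} with $P=\sigma_n^\top\nabla u^n$. Proposition \ref{pro:compact} applies.
\end{proof}

This proves the existence statement in Theorem \ref{thm:E}.

\section{Degenerate diffusion: proof of Theorem \ref{thm:D}}\label{s:deg}

\begin{proposition}[Comparison]\label{pro:comp}
Under (D), two generalized solutions satisfy, for all $t\in[0,T]$,
\begin{equation}\label{comp}
\int_\X f^1_t(1-f^2_t)\,\dd X\le\int_\X f^1_0(1-f^2_0)\,\dd X .
\end{equation}
\end{proposition}

Fix a common bound $M$ with $S\subset[-M,M]$. Fix $s<t$ such that $\omega:=(t-s)^\alpha$ is small. Below, $r\in[s,t]$, the parameters $\ep,\delta>0$ are small, and $|\xi|,|\eta|\le M+3$. Constants do not depend on $s,r,t,\ep,\delta$.

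\subsection{The kernel}
Define
\[
e(\xi):=\sqrt{\delta^2+\pi(\xi)^2},\qquad\varpi:=1+\frac\delta{e^2},\qquad\Lambda(x,\xi):=\Big(x,\int_0^\xi\frac{\dd\xi'}{e(\xi')}\Big),
\]
and
\[
K^0(X,Y):=\frac{\vartheta(\xi)}{e(\eta)}\,\rho_\ep(\Lambda X-\Lambda Y),\qquad K_r(X,Y):=K^0(\Psi_{s,r}X,\Psi_{s,r}Y).
\]
In the coordinates $\Lambda$, the vertical derivative is $\partial:=e\,\partial_\xi$.

Let $U:=\{|\Lambda X-\Lambda Y|\le2\ep\}$. Since $|\partial e|\le Ce$, on $U$ the ratio $\theta:=e(\eta)/e(\xi)$ is bounded above and below, and $|\xi-\eta|\le C\ep e(\xi)$. In particular $\varpi(\xi)$ and $\varpi(\eta)$ are comparable on $U$, and both marginals of
\[
\bar K:=\ep^{-d-1}e(\eta)^{-1}\mathbf 1_U
\]
are bounded. Put $D:=\nabla_x+\nabla_y$.

\begin{lemma}\label{lem:kernel}
The kernel $K=K_r$ is supported in $U$. For $|\xi|\le M+\frac12$ we have $\int K\,\dd Y=1$ and
\begin{gather}
|\nabla_x^iD^jK|\le C\ep^{-i}\bar K\quad(i+j\le2),\qquad|DK|\le C\omega\bar K,\label{K1}\\
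|\partial_\xi K+\partial_\eta(\theta K)|+|\partial_\eta K+\partial_\xi(\theta^{-1}K)|\le C(\omega+\ep)\varpi\bar K.\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
Let $b:=\pi/e\in[-1,1]$. Then
\[
\partial e=eb\pi',\qquad\partial b=(1-b^2)\pi',\qquad e+(1-b^2)\le e\varpi\le C.
\]
Consider a function $g(X)=G(X,b(\xi))$ with $\|G\|_{C^3}\le C\omega$. We have $\partial g=e\,\partial_\xi G+(1-b^2)\pi'\partial_bG$, and further applications of $\partial$ or $\nabla_x$ preserve the factors $e$ and $1-b^2$. So, for $i+j\le3$,
\begin{equation}\label{class}
|\nabla_x^i\partial^jg|\le C\omega,\qquad\text{and}\qquad|\nabla_x^i\partial^jg|\le C\omega e\varpi\quad\text{if }j\ge1.
\end{equation}

Set $R:=\Lambda\circ\Psi_{s,r}-\Lambda$ and $E:=e/e(\Psi^\xi_{s,r})$. We claim that $R$ and $E-1$ have the above form. For the first $d$ components of $R$ this is \eqref{flow}. Since the levels in $S$ are invariant, $\Psi^\xi_{s,r}=\xi+\pi(\xi)h(X)$ with $\|h\|_{C^3}\le C\omega$. For $\tau\in[0,1]$ it follows that $\pi(\xi+\tau\pi h)=\pi(\xi)\mu_\tau(X)$ with $\|\mu_\tau-1\|_{C^3}\le C\omega$. Therefore
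\[
E=\big(1+b^2(\mu_1^2-1)\big)^{-1/2},\qquad R^{d+1}=bh\int_0^1\big(1+b^2(\mu_\tau^2-1)\big)^{-1/2}\dd\tau,
\]
which proves the claim.

In particular $R$ is $\frac12$-Lipschitz in the coordinates $\Lambda$, and this gives the support property. For $|\xi|\le M+\frac12$ the cut-off equals $1$. So $\int K\dd Y=1$ by volume preservation, and
\[
e(\eta)K=E(Y)\,\rho_\ep\big(\Lambda X-\Lambda Y+R(X)-R(Y)\big).
\]
The operators $D$ and $\bar\partial:=e(\xi)\partial_\xi+e(\eta)\partial_\eta$ annihilate $\Lambda X-\Lambda Y$. By \eqref{class}, on $U$,
\[
|\nabla_x^iR(X)-\nabla_x^iR(Y)|\le C\omega\ep\quad(i\le2),\qquad|\partial R(X)-\partial R(Y)|\le C\omega\ep e\varpi .
\]
This yields \eqref{K1}, as well as $|\bar\partial(e(\eta)K)|\le C\omega e^2\varpi\bar K$. Finally,
\begin{align*}
e(\xi)\big[\partial_\xi K+\partial_\eta(\theta K)\big]&=e(\eta)^{-1}\bar\partial(e(\eta)K),\\
e(\eta)\big[\partial_\eta K+\partial_\xi(\theta^{-1}K)\big]&=e(\eta)^{-1}\bar\partial(e(\eta)K)+(e'(\xi)-e'(\eta))K.
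\end{align*}
As $e'=b\pi'$, we have $|e'(\xi)-e'(\eta)|\le C\ep e\varpi$ on $U$. Hence \eqref{K2} holds.
\end{proof}

\subsection{Doubling of variables}
Since the flow preserves volume, $\bar f^2:=1-f^2$ satisfies \eqref{sol} with $-q^2$ in place of $q$. Let $J_r:=\langle f^1_r\otimes\bar f^2_r,K_r\rangle$ and
\[
\mathcal P_r:=-\langle a\nabla_xf^1_r\otimes\bar f^2_r,\nabla_xK_r\rangle-\langle f^1_r\otimes a\nabla_y\bar f^2_r,\nabla_yK_r\rangle .
\]
Then
\[
J_t-J_s=\int_s^t\mathcal P_r\dd r-\int_{[s,t)\times\X}\!\Big(\int\partial_\xi K_r\,\bar f^2_r\dd Y\Big)\dd q^1+\int_{[s,t)\times\X}\!\Big(\int\partial_\eta K_r\,f^1_{r+}\dd X\Big)\dd q^2 .
\]
If $K^0$ is replaced by a tensor product, this is the product rule for left-continuous functions of bounded variation. The general case follows by density in $C^2$. The right limit $f^1_{r+}$ is $[0,1]$-valued, is non-increasing in $\xi$, and equals $f^1_r$ for almost every $r$.

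By \eqref{K2} and integration by parts,
\begin{align*}
\int\partial_\xi K_r\,\bar f^2_r\d Y&\ge\int\theta K_r\,\dd\nu^2_r-C(\omega+\ep)\varpi(\xi),\\
\int\partial_\eta K_r\,f^1_{r+}\dd X&\le-\int\theta^{-1}K_r\,\dd\nu^1_{r+}+C(\omega+\ep)\varpi(\eta).
\end{align*}
The two integrals on the right are non-negative, and $q^i\ge|P^i|^2\nu^i$. We obtain
\begin{equation}\label{doubled}
J_t-J_s\le\int_s^t\mathcal D_r\dd r+C(\omega+\ep)\int_{[s,t)\times\X}\varpi\,\dd(q^1+q^2),
\end{equation}
where
\[
\mathcal D_r:=\mathcal P_r-\iint\big(\theta|P^1(X)|^2+\theta^{-1}|P^2(Y)|^2\big)K_r\,\dd\nu_r^1\dd\nu^2_r .
\]

On $U$, the product $f^1_r\otimes\bar f^2_r$ vanishes unless $|\xi|,|\eta|\le M+\frac12$. In that range $K_r$ has bounded marginals, has unit mass in $Y$, and is supported within $C\ep$ of the diagonal. Approximating $\bar f^2_r$ in $L^1_{\rm loc}$ by continuous functions, we find
\begin{equation}\label{Jlim}
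J_r\to\int f^1_r\bar f^2_r\,\dd X\quad\text{as }\ep\to0,\text{ uniformly in }\delta.
\end{equation}

\subsection{The second order commutator}
Let $\sigma_l$ be the columns of $\sigma$. We use $\theta|P^1|^2+\theta^{-1}|P^2|^2\ge2P^1\cdot P^2$, together with $P^1\nu^1_r=\sigma^\top\nabla_xf^1_r$ and $P^2\nu^2_r=-\sigma^\top\nabla_y\bar f^2_r$. For almost every $r$ this gives
\begin{equation}\label{DB}
\mathcal D_r\le B_r(f^1_r,\bar f^2_r),\qquad B_r(g_1,g_2):=\iint g_1(X)g_2(Y)\,\mathcal L^*K_r\,\dd X\dd Y,
\end{equation}
where $\mathcal L^*$ is the adjoint of
\[
\mathcal L:=\dv_x(a(X)\nabla_x\cdot)+\dv_y(a(Y)\nabla_y\cdot)+2\sum_l(\sigma_l(X)\cdot\nabla_x)(\sigma_l(Y)\cdot\nabla_y).
\]

\begin{lemma}\label{lem:comm}
Let $\delta=\ep^{3/(1-2\gamma)}$. If $|g_1|,|g_2|\le1$ and both vanish for $|\xi|>M+\frac12$, then $|B_r(g_1,g_2)|\le C$, and $B_r(g_1,g_2)\to0$ as $\ep\to0$.
\end{lemma}

\begin{proof}
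Put $d_l:=\dv_x\sigma_l$ and $c(X,Y):=\dv_xa(X)+2\sum_ld_l(Y)\sigma_l(X)$. Expanding $\mathcal L^*$ and substituting $\nabla_y=D-\nabla_x$, we get
\begin{multline*}
\mathcal L^*K=\sum_l\big[(\sigma_l(X)-\sigma_l(Y))\cdot\nabla_x+\sigma_l(Y)\cdot D\big]^2K\\
+(c(X,Y)-c(Y,X))\cdot\nabla_xK+c(Y,X)\cdot DK+2\sum_ld_l(X)d_l(Y)K,
\end{multline*}
where the derivatives in the square act on $K$ only.

Let $(X,Y)\in U$, and suppose first that $|\pi(\xi)|>\delta$. Then $|\xi-\eta|\le C\ep|\pi(\xi)|$, so $|\pi|$ is comparable to $|\pi(\xi)|$ between $\xi$ and $\eta$. By (D),
\[
|\sigma(X)-\sigma(Y)|+|\nabla_x\sigma(X)-\nabla_x\sigma(Y)|\le C\ep|\pi(\xi)|^{-\gamma}.
\]
With \eqref{K1} this gives $|\mathcal L^*K|\le C|\pi(\xi)|^{-2\gamma}\bar K$.

If instead $|\pi(\xi)|\le\delta$, then $|\pi(\eta)|\le C\delta$, and we use the crude bound
\[
|\mathcal L^*K|\le C\ep^{-2}\big(|\pi(\xi)|^{-2\gamma}+|\pi(\eta)|^{-2\gamma}\big)\bar K.
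\]
This region contributes at most $C\ep^{-2}\delta^{1-2\gamma}=C\ep$. Altogether,
\[
|B_r(g_1,g_2)|\le C\min_{i=1,2}\int|\pi|^{-2\gamma}|g_i|\,\dd X+C\ep .
\]

As $2\gamma<1$, this proves the bound. It also reduces the limit to the case of smooth $g_i$ supported away from the levels in $S$. For those,
\[
B_r(g_1,g_2)=\iint K_r\,\mathcal L(g_1\otimes g_2)\to\int\mathcal L(g_1\otimes g_2)(X,X)\,\dd X=\int\dv_x\big(a\nabla_x(g_1g_2)\big)\dd X=0.\qedhere
\]
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{pro:comp}]
Divide $[0,t]$ into $N$ equal intervals and add the inequalities \eqref{doubled}. Let $\ep\to0$, with $\delta$ as in Lemma \ref{lem:comm}. By \eqref{Jlim}, \eqref{DB} and dominated convergence, the left side of \eqref{comp} exceeds the right side by at most
\[
CN^{-\alpha}\sup_\delta\int\varpi\,\dd(q^1+q^2).
\]
The supremum is finite by Lemma \ref{lem:mass}. Let $N\to\infty$.
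\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Taking $f^1=f^2$ in \eqref{comp} shows that every generalized solution satisfies $f_t=\chi(u_t)$ for all $t$. Then \eqref{comp} is exactly \eqref{contraction}. Continuity in time follows from Proposition \ref{pro:compact}, applied to a constant sequence. This proves (a).

Under (B), a solution exists by Proposition \ref{pro:exist}. Suppose that $\z^n\to\z$, and that $u^n_0\to u_0$ in $L^1$ with a uniform bound in $L^\infty$. The corresponding solutions have a common $M$. By Proposition \ref{pro:compact} and uniqueness, they converge to $u$ in $C([0,T];L^1)$. The contraction \eqref{contraction} is uniform in $\z$, so truncating the data gives the extension to $L^1$ and its joint continuity.
\end{proof}

\section{Uniformly parabolic diffusion: proof of Theorem \ref{thm:E}}\label{s:ell}

By the argument just given, it suffices to prove \eqref{contraction} and to show that $f_t=\chi(u_t)$ for every $t$.

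\subsection{H\"older coefficients}
Use the kernel of Section \ref{s:deg} with $S=\emptyset$, so that $\theta=1$ and $\varpi\le2$. The derivation of \eqref{doubled} and \eqref{Jlim} is unchanged. In $\mathcal P_r$, write $\nabla_xK=DK-\nabla_yK$ and $\nabla_yK=DK-\nabla_xK$, and integrate by parts. With $p_1=\nabla u^1_r(x)$ and $p_2=\nabla u^2_r(y)$, \eqref{K1} gives
\[
\mathcal D_r\le-\iint\big(a(X)p_1-a(Y)p_2\big)\cdot(p_1-p_2)K_r\,\dd\nu^1_r\dd\nu^2_r+C\omega\big(\|\nabla u^1_r\|_{L^1}+\|\nabla u^2_r\|_{L^1}\big).
\]
By ellipticity and Young's inequality, $-(a(X)p_1-a(Y)p_2)\cdot(p_1-p_2)\le C\ep^{2\beta}|p_2|^2$ on $U$. Moreover $\int K_r\dd\nu^1_r\le C/\ep$. So the first term is at most $C\ep^{2\beta-1}\|\nabla u^2_r\|_{L^2}^2$. Summing over a partition, and letting first $\ep$ and then the mesh tend to zero, we obtain \eqref{comp}. This proves case (i).

\subsection{Measurable coefficients}
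Let $\alpha>1/2$. Denote by $\mathcal H$ the normed space of those $g\in L^2(0,T;H^1)$ for which
\[
\sup_{\tau>0}\tau^{-1/2}\|g_{\cdot+\tau}-g\|_{L^2(0,T-\tau;L^2)}<\infty .
\]
It is stable under composition with Lipschitz functions and under mollification in $x$.

\paragraph*{Step 1: kinetic solutions belong to $\mathcal H$.}
Let $t=s+\tau$ with $\tau$ small, and let $\ell:=\sqrt\tau\ge\tau^\alpha$. Test \eqref{sol} with $\phi=\rho_\ell(x_0-x)\vartheta(\xi)$, and put $\bar\rho:=\ell^{-d}\mathbf 1_{|x|\le C\ell}$. By \eqref{flow}, for $|\xi|\le M$,
\[
\ell|\nabla_x\phi_r|+|\partial_\xi\phi_r|\le C\bar\rho(x_0-x).
\]
For almost every $t$ we have $|\nabla_Xf_t|\le(1+|\nabla u_t|)\nu_t$. The convex combinations of $\id$ and $\Phi_{s,t}$ are diffeomorphisms with Jacobian close to $1$. Integrating along them,
\[
|\langle f_t,\phi_t-\phi\rangle|=|\langle f_t\circ\Phi_{s,t}-f_t,\phi\rangle|\le C\ell\,\bar\rho*(1+|\nabla u_t|)(x_0).
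\]
If $q_{s,t}$ is the $x$-marginal of $q$ restricted to $[s,t)$, it follows that
\[
|\rho_\ell*(u_t-u_s)|\le C\bar\rho*\Big(\ell+\ell|\nabla u_t|+\ell^{-1}\int_s^t|\nabla u_r|\dd r\Big)+C\bar\rho*q_{s,t}.
\]
For non-negative numbers, $A\le\min(2M,A_1+A_2)$ implies $A^2\le4A_1^2+4MA_2$. Also $\|u_t-\rho_\ell*u_t\|_{L^2}\le C\ell\|\nabla u_t\|_{L^2}$, and $\lambda\int_s^t\|\nabla u_r\|_{L^2}^2\dd r\le q([s,t))$. Therefore
\[
\|u_t-u_s\|^2_{L^2}\le C\tau\big(1+\|\nabla u_s\|^2_{L^2}+\|\nabla u_t\|^2_{L^2}\big)+Cq([s,t)).
\]
Integration in $s$ gives $u\in\mathcal H$.

\paragraph*{Step 2: an integral.}
For $Z\in L^1(0,T)$, set $[Z]:=\sup_\tau\tau^{-1/2}\|Z_{\cdot+\tau}-Z\|_{L^1(0,T-\tau)}$. If $Z_t=\int g_t\partial_ih_t\dd x$, then
\[
Z_t-Z_s=\int(g_t-g_s)\partial_ih_t\dd x-\int\partial_ig_s(h_t-h_s)\dd x,
\]
and so
\begin{equation}\label{bilinear}
[Z]\le C\|g\|_{\mathcal H}\|h\|_{\mathcal H}.
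\end{equation}

Divide $[0,t]$ into intervals of length $\tau_n=2^{-n}t$. Let $I^n_t(Z)$ be the sum, over these intervals, of the mean of $Z$ times the increment of $z$. Then
\[
|I^n_t-I^{n-1}_t|\le C\tau_n^{\alpha-1}\|Z_{\cdot+\tau_n}-Z\|_{L^1}\le C\tau_n^{\alpha-1}\min\big(\|Z\|_{L^1},\sqrt{\tau_n}[Z]\big).
\]
Since $1/2<\alpha<1$, the limit $I_t(Z)$ exists when $[Z]<\infty$, and
\begin{equation}\label{young}
|I_t(Z)|\le Ct^{\alpha-1}\|Z\|_{L^1}+C\|Z\|_{L^1}^{2\alpha-1}[Z]^{2-2\alpha}.
\end{equation}
If $Z$ has finite $1/\alpha$-variation, $I_t(Z)$ is the Young integral $\int_0^tZ\dd z$. We write $I^k_t$ for the integral against $z^k$.

\paragraph*{Step 3: the chain rule.}
By \eqref{sol}, $|\langle f_t-f_s,\phi\rangle|\le C\|\phi\|_{C^1}((t-s)^\alpha+q([s,t)))$ for $\phi$ supported in a fixed compact set. So the spatial mollifications of $u_t$ and of $G_{k,t}:=\int F_k\dd\nu_{t,x}$ have finite $1/\alpha$-variation.

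Take $\phi=\varphi(x)\vartheta(\xi)$ in \eqref{sol} and expand $\Psi_{s,t}$. Since $\langle f_t,V_k\cdot\nabla_X\phi\rangle=\int G_{k,t}\cdot\nabla\varphi\,\dd x$, we get
\[
\int(u_t-u_s)\varphi=-\int_s^t\!\!\int a\nabla u\cdot\nabla\varphi+z^k_{st}\int G_{k,t}\cdot\nabla\varphi+O\big((t-s)^{2\alpha}+(t-s)^\alpha q([s,t))\big).
\]
Summing over partitions shows that \eqref{problem} holds weakly, with Young integrals.

Let $u^1,u^2$ be two solutions, and set
\[
v:=u^1-u^2,\quad j:=a(\cdot,u^1)\nabla u^1-a(\cdot,u^2)\nabla u^2,\quad g_k:=F_k(\cdot,u^1)-F_k(\cdot,u^2).
\]
We claim that, for smooth $\Sigma$ and every $t>0$,
\begin{equation}\label{chain}
\int\Sigma(v_t)=\int\Sigma(v_0)-\int_0^t\!\!\int\Sigma''(v)\nabla v\cdot j-I^k_t(Z_k),\qquad Z_k:=\int\Sigma'(v)\dv g_k\,\dd x .
\end{equation}
After mollification of $v,j,g_k$ in $x$, this is the chain rule for Young integrals. As the mollification is removed, $Z_k$ converges in $L^1$, and $[Z_k]$ stays bounded by Step 1 and \eqref{bilinear}. By \eqref{young}, the integrals converge locally uniformly on $(0,T]$. This proves \eqref{chain}.

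The same argument applies to a single solution $u$. With $\Sigma(u)=u^2$, it shows that $\|u_t\|_{L^2}$ is continuous on $(0,T]$. As $u$ is weakly continuous, it is strongly continuous there. Since $f$ is weakly left-continuous, $f_t=\chi(u_t)$ for all $t$.

\paragraph*{Step 4: contraction.}
As in \cite{HZ,Hoc}, we take for $\Sigma$ an approximation of the positive part, here with $\Sigma''=\rho_\delta$. By (E),
\[
-\Sigma''(v)\nabla v\cdot j\le C\delta^{2\beta-1}|\nabla u^2|^2.
\]
Write $g_k=b_kv$, where $b_k:=\int_0^1\partial_\xi F_k(\cdot,u^2+rv)\dd r\in\mathcal H$. Two integrations by parts give
\[
Z_k=\int N_\delta(v)\dv b_k\,\dd x,\qquad N_\delta(v):=\int_0^vr\rho_\delta(r)\dd r.
\]
We have $|N_\delta|\le\delta$ and $|N_\delta'|\le C$. Thus $\|Z_k\|_{L^1}\le C\delta$, and $[Z_k]\le C$ by \eqref{bilinear}. By \eqref{young}, $I^k_t(Z_k)\to0$ as $\delta\to0$, and \eqref{chain} yields \eqref{contraction}.\qed

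\section{Non-uniqueness: proof of Theorem \ref{thm:N}}\label{s:non}

In this section subscripts $t,\zeta,x,y$ on $u,w,W,\psi$ denote derivatives. Identify $\T$ with $[-\frac12,\frac12]$, recall that $z_0=0$, and set
\[
\kappa:=\tfrac1{20},\qquad c^+:=\tfrac95,\qquad c^-:=\tfrac74 .
\]
Choose $F\in C_c^\infty((-\frac14,\frac14)\times\R)$ and $u_0\in C^\infty(\T)$ such that
\[
F(x,\xi)=\tfrac12(\xi-x)^2,\qquad u_0(x)=(1-\tfrac\kappa2)x\qquad\text{for }|x|\le\tfrac18,\ |\xi|\le1 .
\]
Near the origin, a primitive $w$ of $u-x$ formally solves $w_t+\frac12w_x^2\dot z=a(1+w_{xx})$.

\subsection{Barriers}
A \emph{barrier} is a solution $W(t,\zeta,x)$ of $W_\zeta+\frac12W_x^2=0$ for $|\zeta|\le\frac14$. For each $t$, it is generated by the method of characteristics from its values at some $\zeta'\in[-\frac18,\frac18]$, where we require $|W_{xx}|\le1$. Along the characteristic $x=y+(\zeta-\zeta')W_x(t,\zeta',y)$,
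\begin{equation}\label{char}
(W_t,W_x,W_{xx})(t,\zeta,x)=\Big(W_t,\ W_x,\ \frac{W_{xx}}{1+(\zeta-\zeta')W_{xx}}\Big)(t,\zeta',y).
\end{equation}
In particular $|W_{xx}|\le2$. For $x\ne0$, our barriers are smooth in $(\zeta,x)$ and $C^1$ in $t$. The functions $W$ and $W_x$ are continuous everywhere.

\begin{lemma}\label{lem:barrier}
Let $a_n^\pm(t,x)\in[1,3]$ be two sequences of smooth functions with the same limit $a$ in $L^1$. Let $0<r\le\frac1{16}$, and let $t_0>0$ be such that $|z|\le\frac18$ on $[0,t_0]$. Suppose that there are barriers $W^\pm_n$, defined for $t\le t_0$ and $|x|\le2r$, with $t$-derivatives bounded uniformly in $n$, such that:
\begin{enumerate}[label=(\alph*)]
\item $W_n^\pm=c^\pm t$ and $\partial_xW_n^\pm=0$ at $x=0$;
\item $W^+_n(0,0,x)\le-\kappa x^2/2$ and $W^-_n(0,0,x)\ge-\kappa x^2/8$;
\item $\pm\big[\partial_tW^\pm_n-a^\pm_n(1+\partial_x^2W^\pm_n)\big]\le-\frac1{100}$ at all points $(t,z_t,x)$ with $x\neq0$.
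\end{enumerate}
Then the conclusion of Theorem \ref{thm:N} holds for $a$ and $z$.
\end{lemma}

\begin{proof}
Choose smooth paths $z^n\to z$ with $z^n_0=0$. By \eqref{char} and the smoothness of $a_n^\pm$, we may take $z^n$ so close to $z$ that, for $|x|\le r$, (c) holds along $z^n$ with $0$ on the right side.

Let $u_n^\pm$ be the classical solutions for $(a^\pm_n,z^n,u_0)$. They are uniformly bounded, since (B1) holds. By Proposition \ref{pro:compact}, subsequences converge to kinetic solutions $u^\pm$ for $(a,z,u_0)$, weakly in $L^2(H^1)$.

Define $w=w^\pm_n$ on $[0,T]\times[-\frac12,\frac12]$ by $w(0,0)=0$, $w_x=u_n^\pm-x$ and
\begin{equation}\label{HJ}
w_t+F(x,x+w_x)\dot z^n=a_n^\pm(1+w_{xx}).
\end{equation}
Then $w(0,x)=-\kappa x^2/4$ for $|x|\le\frac18$. If $\varphi\in C_c^\infty(\frac14,\frac12)$ has integral one, then $F$ vanishes on its support, and
\begin{equation}\label{mean}
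\frac{\dd}{\dd t}\int w_n^\pm\varphi\,\dd x=\int a_n^\pm\,\partial_xu_n^\pm\,\varphi\,\dd x .
\end{equation}
The right side is bounded in $L^2(0,T)$.

The $u_n^\pm$ are weakly equicontinuous in time. To see this, apply \eqref{sol} to a function of $x$ times $\vartheta$, for which $\partial_\xi\phi_t=O((t-s)^\alpha)$ on the support of $q$. Together with \eqref{mean} and the bound on $w_x$, this shows that the $w^\pm_n$ are equicontinuous. We may assume that they converge uniformly to functions $w^\pm$.

For $|x|\le r$, the function $\bar w^+_n:=W^+_n(t,z^n_t,x)$ is a subsolution of \eqref{HJ} with coefficient $a_n^+$, almost everywhere. Likewise $\bar w^-_n:=W^-_n(t,z^n_t,x)$ is a supersolution for $a_n^-$. By (b), the difference $v:=\pm(\bar w_n^\pm-w_n^\pm)$ is at most $-\kappa x^2/8$ at $t=0$. By equicontinuity, $v\le0$ on $|x|=r$ up to a time $t_1>0$ independent of $n$.

Now $\partial_tv+b_n\partial_xv\le a_n^\pm\partial_x^2v$ for a bounded function $b_n$, and all these derivatives are bounded. Multiplying by $v_+$, integrating, and applying Gronwall's lemma, we get $v\le0$ on $[0,t_1]\times[-r,r]$. At $x=0$ this gives
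\[
w^+(t,0)\ge c^+t>c^-t\ge w^-(t,0),\qquad0<t\le t_1 .
\]
If $u^+$ and $u^-$ agreed on an interval $[0,t]$, the limit of \eqref{mean} would give $w^+=w^-$ there, a contradiction.
\end{proof}

\subsection{The case $H<1/2$}
By a theorem of Catellier and Gubinelli \cite{CG}, for each $\varrho<1/(2H)$ almost every path satisfies
\begin{equation}\label{irregular}
\Big|\int_s^te^{i\xi z_{s'}}\dd s'\Big|\le C|\xi|^{-\varrho}(t-s)^{1/2},\qquad|\xi|\ge1,\quad0\le s\le t\le T.
\end{equation}
Choose $\alpha\in(H/2,H)$. Since $H<1/2$, we can then choose $\varrho<1/(2H)$ and $b,\mu>0$ such that
\begin{equation}\label{exponents}
2+2\mu<b,\qquad1+\mu<2\alpha b,\qquad b<2\varrho(1-\mu).
\end{equation}
Put $\Theta(y):=e^{1/|y|}$. Below, $o(1)$ refers to the limit $(t,y)\to(0,0)$. Note that $\Theta$ and $\Theta'$ change by bounded factors when $y$ changes by $O(y^2)$.

\paragraph*{The harmonic mean.}
The function $\sqrt3/(2+\cos)-1$ has mean zero, so it equals $\Pi''$ for a periodic $\Pi$, and $|\Pi''|\le\sqrt3-1$. Let $W^-$ be generated by
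\[
W^-(t,0,y)=c^-t+\psi(y),\qquad\psi:=\Pi(\Theta)/(\Theta')^2 .
\]
Then $\psi=o(y^2)$, $\psi_y=O(1/|\Theta'|)$ and $\psi_{yy}=\Pi''(\Theta)+o(1)$. At $x=y+z_t\psi_y$ we have $\Theta(x)=\Theta(y)+O(|z_t|)$. So \eqref{char} gives, at $(t,z_t,x)$,
\begin{equation}\label{super}
W^-_t-a(1+W^-_{xx})=c^--\sqrt3+o(1).
\end{equation}

\paragraph*{The arithmetic mean.}
Let $\Gamma(\zeta,y):=\Theta((1-\kappa\zeta)y)$ and $\tau(y):=\Theta(y)^{-b}$. For small $\zeta$ and $y$, we have $|\partial_\zeta\Gamma|\ge\Theta(y)^{1-\mu}$, and all first and second derivatives of $\Gamma$ are bounded by $\Theta(y)^{1+\mu}$. Let $W^+$ be generated by
\[
W^+(t,0,y)=c^+t-\tfrac\kappa2y^2+\psi(t,y),\qquad\psi:=(1-\kappa)\int_0^te^{-(t-s)/\tau}\cos\Gamma(z_s,y)\,\dd s .
\]
Differentiating under the integral gives $|\partial_y^j\psi|\le C\tau\Theta^{j(1+\mu)}$ for $j\le2$. Each derivative of the exponential costs only a factor $y^{-2}$.

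By \eqref{exponents}, $\tau\Theta^{2+2\mu}\to0$. So $\psi_{yy}=o(1)$. For the same reason, at the point $x=(1-\kappa z_t)y+z_t\psi_y$ we have $\Theta(x)=\Gamma(z_t,y)+o(1)$.

On an interval $I\subset[0,t]$ of length at most $\tau$, linearize $\Gamma$ in $\zeta$ and apply \eqref{irregular}. By \eqref{exponents},
\[
\frac1\tau\Big|\int_Ie^{i\Gamma(z_s,y)}\dd s\Big|\le C\Theta^{-\varrho(1-\mu)}\tau^{-1/2}+C\Theta^{1+\mu}\tau^{2\alpha}=o(1).
\]
Split $[0,t]$ into such intervals, and apply the second mean value theorem on each. This gives $\psi/\tau=o(1)$, and hence
\[
\psi_t=(1-\kappa)\cos\Gamma(z_t,y)-\psi/\tau=(1-\kappa)(a(x)-2)+o(1).
\]
By \eqref{char}, at $(t,z_t,x)$ we have $W^+_{xx}=-\kappa+o(1)$ and
\begin{equation}\label{sub}
W^+_t-a(1+W^+_{xx})=c^+-2(1-\kappa)+o(1)=-\tfrac1{10}+o(1).
\end{equation}

\paragraph*{Conclusion.}
Choose smooth functions $1\le a_n^-\le a\le a_n^+\le3$, equal to $a$ for $|x|\ge1/n$. Take $r$ and $t_0$ small. Then $1+W^\pm_{xx}>0$ along $z$. Since $c^--\sqrt3>\frac1{100}$, \eqref{super} and \eqref{sub} give condition (c) of Lemma \ref{lem:barrier} for $W_n^\pm:=W^\pm$. Conditions (a) and (b) follow from the bounds on the correctors. This proves part (i).

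\subsection{Brownian paths}
Call an interval $[s,s+h]$ \emph{$N$-good} if
\begin{equation}\label{good}
\Big|\frac{z_{st}}{\sqrt h}-N\,\frac{t-s}h\Big|\le\frac1N\qquad\text{for all }t\in[s,s+h].
\end{equation}
This event has a positive probability that does not depend on $s$ or $h$. By Blumenthal's zero-one law and Fubini's theorem, almost surely, for every integer $N\geq1$ almost every $s$ is the left endpoint of arbitrarily short $N$-good intervals.

Fix such a path, and fix $t_0$ with $|z|\le\frac18$ on $[0,t_0]$. By Vitali's theorem, finitely many disjoint and arbitrarily short $N$-good subintervals cover $[0,t_0]$ up to an arbitrarily small measure.

We construct smooth barriers $W_n^\pm$, for $t\le t_0$ and $x\in\R$, and smooth functions $\theta_n(t,x)\in[-1,1]$ supported in $|x|<1$. We require that, at the points $(t,z_t,x)$, we have $\partial_xW_n^+\ne\partial_xW_n^-$ for $x\neq0$, and that
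\begin{equation}\label{induction}
\begin{gathered}
|\partial_tW^+_n-c^+-(1-\kappa)\theta_n|,\qquad|\partial_x^2W_n^++\kappa|,\\
|\partial_tW^-_n-c^-|,\qquad|\partial_x^2W^-_n+\tfrac12\theta_n|
\end{gathered}
\end{equation}
all have supremum strictly less than $\frac1{100}$. We start from
\[
\theta_1=0,\qquad W^+_1=c^+t-\frac{\kappa x^2}{2(1-\kappa\zeta)},\qquad W_1^-=c^-t .
\]

\paragraph*{The inductive step.}
Fix smooth cut-offs with values in $[0,1]$. Let $\varphi_0\not\equiv0$ be compactly supported in $(0,1)$. Let $\varphi_n$ be compactly supported in $\{0<|x|<1\}$, and equal to $1$ for $\frac1{4n}\le|x|\le\frac12$.

We shall choose $L$ large, then $N$ large, then a family of $N$-good intervals as above. Constants in $O(\cdot)$ depend only on stage $n$. The symbol $o(1)$ refers to the limit in which the maximal length of the intervals and the uncovered measure tend to zero, with $L,N$ fixed.

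Outside the intervals we change nothing. On one of them, $[s,s+h]$, put
\begin{gather*}
k:=L/\sqrt h,\qquad\bar t:=(t-s)/h,\qquad p^\pm(y):=\partial_xW^\pm_n(s,z_s,y),\\
A(t,y):=\tfrac12(1-\theta_n^2)\varphi_0(\bar t)\varphi_n(y),\qquad\Gamma(t,x):=kx-LN\bar t\,p^-(x).
\end{gather*}
Define $\theta_{n+1}:=\theta_n+A\cos\Gamma$, which lies in $[-1,1]$. Let $W^\pm_{n+1}$ be generated at $\zeta'=z_s$ by $W^\pm_n(t,z_s,\cdot)+\psi^\pm(t,\cdot)$, where
\[
\psi^-:=\frac{A\cos(ky)}{2k^2},\qquad\psi^+:=\frac{(1-\kappa)hA}{LN(p^+-p^-)}\,\sin\big(ky+LN\bar t\,(p^+-p^-)\big).
\]
On the support of $\varphi_n$, $|p^+-p^-|$ is bounded below, uniformly in $s$. Direct differentiation gives $\psi^\pm_y=o(1)$ and
\begin{align*}
\psi^-_t&=O(L^{-2}),&\psi^-_{yy}&=-\tfrac12A\cos(ky)+o(1),\\
\psi^+_t&=(1-\kappa)A\cos\big(ky+LN\bar t(p^+-p^-)\big)+O\big(\tfrac1{LN}\big),&\psi^+_{yy}&=O(L/N)+o(1).
\end{align*}
In particular the new data have second derivative bounded by $1$.

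For $y$ in the support of $\varphi_n$, the characteristic of $W^\pm_{n+1}$ from $(z_s,y)$ reaches $\zeta=z_t$ at $x=y+z_{st}(p^\pm(x)+o(1))$. By \eqref{good},
\[
ky=kx-LN\bar t\,p^\pm(x)+O(L/N)+o(1).
\]
So the arguments of the two cosines above both equal $\Gamma(t,x)+O(L/N)+o(1)$. By \eqref{char}, the quantities \eqref{induction} change by $O(L^{-2}+L/N)+o(1)$. The slopes $\partial_xW_n^\pm$ change by $o(1)$, and only on a compact set away from $x=0$. The inductive requirements are thus preserved.

The barriers are unchanged at $t=0$ and near $x=0$. Hence conditions (a) and (b) of Lemma \ref{lem:barrier} hold for all $n$.

\paragraph*{Convergence.}
We integrate by parts in $x$, where the phase has frequency $k\to\infty$, and use the uniform continuity of $\theta_n$. This shows that we may also require
\[
|\langle\theta_j,\theta_{n+1}-\theta_n\rangle_{L^2}|\le2^{-n}\quad(j\le n),\qquad\|\theta_{n+1}-\theta_n\|_{L^2}^2\ge c\,\|(1-\theta_n^2)\varphi_n\|^2_{L^2}-2^{-n},
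\]
with $c>0$ depending only on $\varphi_0$. The first condition gives
\[
\|\theta_m-\theta_n\|_{L^2}^2\le\|\theta_m\|_{L^2}^2-\|\theta_n\|_{L^2}^2+2^{2-n},\qquad m>n.
\]
So the bounded sequence $\|\theta_n\|_{L^2}$ converges, and $\theta_n$ converges in $L^2$ to some $\theta$. By the second condition, $\theta=\pm1$ almost everywhere for $|x|\le\frac12$.

Set
\[
a_n^+:=2+\theta_n,\qquad a_n^-:=\frac3{2-\theta_n}.
\]
Both take values in $[1,3]$. They have the same limit for $|x|\le\frac12$, because the two expressions agree at $\theta=\pm1$. We also have
\[
c^++(1-\kappa)\theta_n-a_n^+(1-\kappa)=-\tfrac1{10},\qquad c^--a_n^-(1-\tfrac12\theta_n)=\tfrac14,
\]
so \eqref{induction} gives condition (c).

Finally replace $a_n^\pm$ by $2+\tilde\varphi\,(a_n^\pm-2)$. Here $\tilde\varphi$ is a cut-off supported in $\{t<t_0,\ |x|<\frac14\}$ and equal to $1$ on $\{t\le t_0/2,\ |x|\le\frac18\}$. Lemma \ref{lem:barrier}, applied with $t_0/2$ and $r=\frac1{16}$, proves part (ii).\qed

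\appendix
\section{An $L^\infty$ bound}\label{app}

\begin{lemma}\label{lem:sup}
Let $z$ be smooth, let $a$ be smooth and positive definite, and assume (B). A classical solution of \eqref{problem} is bounded by a constant depending only on $\|u_0\|_{L^\infty}$, $T$, $F$, the constants in (B), and a bound on the $\alpha$-H\"older rough path norm of $z$.
\end{lemma}

\begin{proof}
We prove the upper bound; the lower bound is symmetric. Under (B1), large constants are solutions, and the maximum principle applies.

In the other cases it suffices to work on intervals $[s,s+\tau_0]$ on which $\|\Psi_{s,t}-\id\|_{C^2(\X)}\le\frac12$. Put $w:=\Psi^\xi_{s,t}(x,u_t(x))$. Then $|w-u|\le\frac12$, and $w=u$ at time $s$. Moreover
\[
\nabla w=\partial_\xi\Psi^\xi\,\nabla u+\nabla_x\Psi^\xi,\qquad\partial_tw+\dot z^k\partial_\xi F_k\cdot\nabla w=\partial_\xi\Psi^\xi\,\dv(a\nabla u).
\]

Assume (B2). At a spatial maximum of $w$ we have $|\nabla u|\le C$ and $\nabla^2u\le CI$. So $\partial_tw\le C$ there as soon as $w\ge M_0+1$, and the bound follows.

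Assume (B3). We use De Giorgi's method. Let $N_0:=\max(M_0,\sup u_s)+1$, and let $N_0\le N\le h<l\le2N$. Let $\Sigma$ vanish on $(-\infty,h]$ and satisfy $\Sigma''=\mathbf 1_{(h,l)}$. The quantity $\mathcal E_t:=\int\chi(u_t)\Sigma'(\Psi^\xi_{s,t})\dd X$ is comparable to $\int\Sigma(w_t)\dd x$ and vanishes at $t=s$. By \eqref{kinetic},
\[
\frac{\dd\mathcal E}{\dd t}=-\int\Sigma''(w)\,a\nabla u\cdot\nabla w\,\dd x\le N^{m-1}\int\Sigma''(w)\big(C-c|\nabla w|^2\big)\dd x .
\]
Write $g:=\min((w-h)_+,l-h)$, and let $A_h$ be the space-time measure of $\{w>h\}$. Then
\begin{equation}\label{cacc}
\sup_t\int\Sigma(w_t)\,\dd x\le CN^{m-1}A_h,\qquad\iint|\nabla g|^2\le CA_h .
\end{equation}

The choice $h=N=N_0$, $l=N_0+1$ bounds $\sup_t\int(w_t)_+\dd x$. So, for large $h$, $g$ vanishes on half of the torus at each time. Poincar\'e's inequality and \eqref{cacc} then give $A_{2N}\le CN^{-2}A_N$ for large $N$. Hence $A_N$ decays faster than any power of $N$.

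Since $g^2\le2\Sigma(w)$, the Gagliardo--Nirenberg inequality and \eqref{cacc} give
\[
(l-h)^{2+4/d}A_l\le\iint g^{2+4/d}\le C\Big(\sup_t\int g^2\Big)^{2/d}\iint|\nabla g|^2\le CN^{2(m-1)/d}A_h^{1+2/d}.
\]
Apply this along the levels $2N-2^{-j}N$, $j\ge0$. The resulting recursion forces $A_{2N}=0$ provided that $A_N\le cN^{d+3-m}$. This holds for large $N$, and so $w\le2N$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ASV} A.~Agresti, M.~Sauerbrey, M.~Veraar. A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise. arXiv:2511.12692.
\bibitem{CG} R.~Catellier, M.~Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{CP} G.-Q.~Chen, B.~Perthame. Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003).
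\bibitem{Cli} A.~Clini. Porous media equations with nonlinear gradient noise and Dirichlet boundary conditions. arXiv:2205.00836.
\bibitem{DG} K.~Dareiotis, B.~Gess. Nonlinear diffusion equations with nonlinear gradient noise. \emph{Electron. J. Probab.} 25 (2020).
\bibitem{DHV} A.~Debussche, M.~Hofmanov\'a, J.~Vovelle. Degenerate parabolic stochastic partial differential equations: quasilinear case. \emph{Ann. Probab.} 44 (2016).
\bibitem{DV} A.~Debussche, J.~Vovelle. Scalar conservation laws with stochastic forcing. \emph{J. Funct. Anal.} 259 (2010).
\bibitem{DS} C.~De Lellis, L.~Sz\'ekelyhidi. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009).
\bibitem{DGHT} A.~Deya, M.~Gubinelli, M.~Hofmanov\'a, S.~Tindel. A priori estimates for rough PDEs with application to rough conservation laws. \emph{J. Funct. Anal.} 276 (2019).
\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989).
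\bibitem{Eva} L.~C.~Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989).
\bibitem{FG19} B.~Fehrman, B.~Gess. Well-posedness of nonlinear diffusion equations with nonlinear, conservative noise. \emph{Arch. Ration. Mech. Anal.} 233 (2019). arXiv:1712.05775.
\bibitem{FG23} B.~Fehrman, B.~Gess. Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift. arXiv:1910.11860.
\bibitem{FG24} B.~Fehrman, B.~Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{FV} P.~K.~Friz, N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{GS15} B.~Gess, P.~E.~Souganidis. Scalar conservation laws with multiple rough fluxes. \emph{Commun. Math. Sci.} 13 (2015).
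\bibitem{GS17} B.~Gess, P.~E.~Souganidis. Stochastic non-isotropic degenerate parabolic-hyperbolic equations. \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{Hoc} A.~Hocquet. Quasilinear rough partial differential equations with transport noise. arXiv:1808.09867.
\bibitem{HHN} A.~Hocquet, M.~Hofmanov\'a, T.~Nilssen. Unbounded rough drivers, rough PDEs and applications. arXiv:2501.01186.
\bibitem{HZ} M.~Hofmanov\'a, T.~Zhang. Quasilinear parabolic stochastic partial differential equations: existence, uniqueness. \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{LPS13} P.-L.~Lions, B.~Perthame, P.~E.~Souganidis. Scalar conservation laws with rough (stochastic) fluxes. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013).
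\bibitem{LPS14} P.-L.~Lions, B.~Perthame, P.~E.~Souganidis. Scalar conservation laws with rough (stochastic) fluxes: the spatially dependent case. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 2 (2014).
\bibitem{LS} P.-L.~Lions, P.~E.~Souganidis. Fully nonlinear stochastic partial differential equations. \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998).
\bibitem{Per} B.~Perthame. \emph{Kinetic Formulation of Conservation Laws}. Oxford University Press, 2002.
\end{thebibliography}

\end{document}
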